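\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\K{{\bf K}}
\def\Lm{\Lambda}
\def\Om{\Omega}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\oH{\overline{H}}
\def\oC{\overline{C}}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}
\numberwithin{equation}{section}
\title{Two short closed geodesics of low index\\ on compact Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it We show that a bumpy Finsler metric on a compact manifold of dimension $n\ge 3$ with finite fundamental group has two prime closed geodesics of Morse index at most $n+2$. Their lengths are controlled by an upper bound for the metric alone, and only the closed geodesics within these bounds need to be non-degenerate. The index bound becomes $n+1$ if $n=3$ or if the universal cover is not a homotopy sphere. Katok's metrics show that no general bound below $n+1$ is possible, and that there is no index bound for $n=2$. If $n\ge5$ and the metric is at most the round metric of $S^n$, we find two prime closed geodesics of length at most $2\pi(1+3/n)$, which is asymptotically sharp.}
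\end{abstract}

{\bf Key words}: Closed geodesic, Finsler manifold, Morse index, length estimate, equivariant homology.

{\bf 2020 Mathematics Subject Classification}: 53C22, 58E05, 58E10.

\section{Introduction and main results}

Fet \cite{Fet} found a second closed geodesic on a compact simply connected bumpy Riemannian manifold by studying the lowest homology groups of the free loop space. His argument uses the reversal of loops. For non-reversible metrics, W. Wang \cite{Wan} proved that every compact bumpy Finsler manifold of dimension at least two with finite fundamental group has two prime closed geodesics. That proof rests on \cite{DLW} and involves arbitrarily high iterates. It therefore needs all iterates to be non-degenerate, and it bounds neither the index nor the length of the second geodesic. We show that, from dimension three on, the second geodesic can again be found in low degrees.

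{\bf Definition 1.1.} {\it A {\rm Finsler metric} on a manifold $M$ is a function $F:TM\to[0,\infty)$ which is smooth off the zero section and positively homogeneous of degree one, and such that the fibrewise Hessian of $F^2$ is positive definite at every non-zero vector. For a Riemannian metric $g$ we write $F\le g$ if $F(v)\le |v|_g$ for all $v\in TM$.}

Manifolds are connected and have no boundary. The $m$-th iterate of a closed geodesic $c:S^1=\R/\Z\to M$ is $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not an $m$-th iterate with $m\ge2$. Two prime closed geodesics are {\it distinct} if they do not differ by a shift of the parameter. We write $\ell(c)$, $i(c)$ and $P_c\in{\rm Sp}(2n-2)$ for the length, the Morse index and the linearized Poincar\'e map, where $n=\dim M$. We call $c$ {\it non-degenerate} if $1$ is not an eigenvalue of $P_c$, and {\it elliptic} if all eigenvalues have modulus one. The metric is {\it bumpy} if every closed geodesic, prime or not, is non-degenerate.

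Our main results are as follows.

{\bf Theorem 1.2.} {\it Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge3$ with finite fundamental group. There is a constant $L=L(M,g)$ with the following property. Let $F\le g$ be a Finsler metric whose closed geodesics of length $\le L$ and index $\le n+2$ are non-degenerate. Then $F$ has two distinct prime closed geodesics $c_1,c_2$ with
$$\ell(c_1)\le L,\qquad \ell(c_2)\le L,\qquad i(c_1)\le n-1,\qquad i(c_2)\le n+2.$$
One can take $i(c_2)\le n+1$, except possibly in the following situation: $n\ge4$, the universal cover of $M$ is a homotopy sphere, and the prime closed lift $c$ of $c_1$ is elliptic with
\begin{equation}\label{exc} i(c)=n-1,\qquad i(c^2)=i(c^3)=n+1.\end{equation}}

For spherical space forms the constant is explicit.

{\bf Theorem 1.3.} {\it Let $M=S^n/\Gamma$, where $n\ge3$ and $\Gamma$ may be trivial, and let $g$ have constant curvature $1$.

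(i) Theorem 1.2 holds with $L=5\pi$, and with $L=4\pi$ if $n\ge5$.

(ii) Let $n\ge5$ and $F\le g$. If the closed geodesics of $F$ of length $\le 2\pi(1+3/n)$ are non-degenerate, then at least two distinct prime ones occur among them.}

Every Finsler metric satisfies $F\le g$ after rescaling. Bumpy metrics are dense \cite{RaT}, and non-degenerate closed geodesics persist with their indices under small perturbations. Hence Theorem 1.2 has the following consequence.

{\bf Corollary 1.4.} {\it Let $M$ be compact of dimension $n\ge3$ with finite fundamental group. There is an open and dense set of Finsler metrics on $M$, containing all bumpy metrics, each of which has two distinct prime closed geodesics of index at most $n+2$.}

{\bf Remark 1.5.} Katok's metrics \cite{Kat}, \cite{Zil2} show how close these bounds are to being optimal. Those near the round metric of $S^n$ have only one prime closed geodesic of index $<n+1$. So the index bound of Theorem 1.2 is sharp for $n=3$, and is at most one too large for $n\ge4$. Their closed geodesics have length at least $2\pi-\ep$, so the constant in Theorem 1.3 (ii) cannot be replaced by a number below $2\pi$. On $S^2$, the Katok metric with irrational parameter $\alpha\in(0,1)$ has just two prime closed geodesics, of indices $1$ and $2\lfloor 1/(1-\alpha)\rfloor+1$. Thus the hypothesis $n\ge3$ is necessary.

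We do not know whether $n+2$ is ever needed in the situation (\ref{exc}), or whether Theorem 1.3 (ii) holds with the constant $2\pi$. Nor do we remove the non-degeneracy hypothesis altogether.

{\bf Remark 1.6.} The existence of two closed geodesics for bumpy Finsler metrics is due to Duan and Long \cite{DuL1} and Rademacher \cite{Rad3} on spheres, to Duan, Long and Wang \cite{DLW} on simply connected manifolds, and to Wang \cite{Wan} for finite fundamental group; see also Abreu, Gutt, Kang and Macarini \cite{AGKM}. Duan, Liu and Wang \cite{DLiW} recently found two non-contractible ones when $\pi_1=\Z_2$. Bangert and Long \cite{BaL} treated all Finsler metr"ics on $S^2$, and the preprint \cite{DuL3} announces the same for simply connected manifolds. None of these existence theorems gives a uniform bound on the index.

The closest earlier result is that of Rademacher \cite{Rad4}, which concerns spheres of odd dimension $n=2m-1$. Let $p_m\ge3$ be the least prime not dividing $m(m-1)$, and suppose that $D^{-1}|v|\le F(v)\le D|v|$ for the round norm. Under a non-degeneracy hypothesis up to length $2\pi p_mD^3$, he obtains two closed geodesics of at most this length and of index at most $2p_m(n-1)+2$. In that setting we obtain length $5\pi D$ and index $n+2$, and we do not use the lower bound on $F$.

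{\bf Remark 1.7.} Equivariant Morse theory for closed geodesics was developed by Hingston \cite{Hin}, and multiplicities of short geodesics are detected by torsion phenomena in \cite{Rad4}. Our main step is Proposition 4.2. The $p$-fold iteration map kills the lowest homology class of the loop space modulo $p$. Combined with the Euler class argument of Smith theory, this shows that $c^p$ cannot carry the next equivariant class. The length estimate uses a sliding homotopy of the kind used by Nabutovsky and Rotman \cite{NaR}.

Throughout, $\K$ denotes $\Q$ or a prime field $\F_p$, and homology has coefficients in $\K$ unless stated otherwise. For an $S^1$-space $Y$ we write $\oH_*(Y)=H_*(ES^1\times_{S^1}Y)$, and similarly for pairs and for cohomology.

\section{Critical point theory for closed geodesics}

Let $(X,F)$ be a compact Finsler manifold of dimension $n$, and let $\Lm=\Lm X$ be its space of $H^1$-loops, with the usual action of $S^1$. Put
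$$\ell(\ga)=\Big(\int_0^1F(\dot\ga)^2dt\Big)^{1/2},\qquad \Lm^t=\{\ell\le t\},\qquad \Lm(e)=\{\ell<\ell(e)\}.$$
On a closed geodesic $e$, the function $\ell$ is the length. We identify $\Lm^0$ with $X$. Evaluation at $0$ gives $H_*(Y)=H_*(X)\oplus H_*(Y,X)$ whenever $X\subset Y\subset\Lm$. The iteration map $\phi_m(\ga)=\ga^m$ multiplies $\ell$ by $m$.

Let $u\in H^2(BS^1)$ be the Euler class. An $S^1$-space or pair $Y$ has the Gysin sequence
\begin{equation}\label{gysin}
\cdots\to H_j(Y)\xrightarrow{\ \pi\ }\oH_j(Y)\xrightarrow{\ u\ }\oH_{j-2}(Y)\xrightarrow{\ \tau\ }H_{j-1}(Y)\to\cdots.
\end{equation}
Up to sign, $\Delta=\tau\pi$ is the operator that sweeps out a cycle by the circle action. Its dual $\Delta^*$ is a derivation of the cup product with square zero.

The critical modules of a closed geodesic $e$ are
$$C_*(e)=H_*(\Lm(e)\cup S^1e,\Lm(e)),\qquad \oC_*(e)=\oH_*(\Lm(e)\cup S^1e,\Lm(e)).$$
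If $e=c^m$ with $c$ prime, we call $e$ {\it good} if $i(e)-i(c)$ is even, and {\it bad} otherwise.

{\bf Proposition 2.1.} (cf. \cite{Hin}, \cite{Rad2}, \cite{BaL}) {\it Let $e=c^m$ be non-degenerate, with $c$ prime. Let $D\subset\Lm$ be the exponential image of a small invariant disc in the negative eigenspace of the index form of $e$. Then $C_*(e)$ and $\oC_*(e)$ are the homology and the equivariant homology of $S^1\times_{\Z_m}(D,D\setminus\{e\})$. The group $\Z_m$ preserves the orientation of $D$ if and only if $e$ is good. Consequently:

(i) If $e$ is bad and $\K\ne\F_2$, both modules vanish.

(ii) Otherwise $C_j(e)=\K$ for $j=i(e),i(e)+1$, and $C_j(e)=0$ for all other $j$. The class of $D$ spans $C_{i(e)}(e)$, and $\oC_j(e)=H_{j-i(e)}(B\Z_m)$.

(iii) If $m=1$, then $\Delta:C_{i(e)}(e)\to C_{i(e)+1}(e)$ is an isomorphism.}

The exponential map here is taken pointwise with respect to an auxiliary Riemannian metric, so it commutes with iteration.

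{\bf Proposition 2.2.} (cf. \cite{Rad2}) {\it Suppose that all closed geodesics with length in $(s,t]$ are non-degenerate. Then they form finitely many circles $S^1e$. The pair $(\Lm^t,\Lm^s)$ has a finite filtration with one step for each circle, whose relative homology is $C_*(e)$, respectively $\oC_*(e)$. In particular the Morse inequalities hold in both theories.}

We shall also use the following consequence of the exact sequences of this filtration. Suppose that for some of the circles $\dim\oC_j(e)=1$, and that for each of them we are given a class $z_e\in\oH_j(\Lm(e)\cup S^1e,X)$ with non-zero image in $\oC_j(e)$. Then
\begin{equation}\label{span}
\dim\big(\oH_j(\Lm^t,X)/{\rm span}\{z_e\}\big)\le\sum\dim\oC_j(e'),
\end{equation}
where the sum runs over the remaining circles of length $\le t$. The same holds in ordinary homology.

{\bf Proposition 2.3.} (\cite{Bot}; cf. \cite{Lon}) {\it For a closed geodesic $c$ there is a function $I$ from the unit circle to the non-negative integers such that $I(\bar\omega)=I(\omega)$ and
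$$i(c^m)=\sum_{\omega^m=1}I(\omega).$$
It is locally constant off the spectrum of $P_c$. Its one-sided limits at an eigenvalue differ by at most the multiplicity of that eigenvalue.}

Thus $i(c^k)\le i(c^m)$ if $k$ divides $m$. Moreover $i(c^m)$ has the parity of $i(c)$ for odd $m$, and the parity of $i(c^2)$ for even $m$.

{\bf Lemma 2.4.} {\it Suppose that $c^2$ is non-degenerate and $i(c)=n-1<i(c^2)$. Then $i(c^m)\ge n-2+m$ for every non-degenerate iterate $c^m$. If $c^3$ is also non-degenerate and (\ref{exc}) holds, then $c$ is elliptic.}

{\bf Proof.} We have $I(1)=n-1$ and $I(-1)\ge1$, and $\pm1$ are not eigenvalues. At most $n-1$ eigenvalues lie on the open upper half circle. If $I$ vanished at a point of this half circle outside the spectrum, its jumps there would add up to at least $n$ in absolute value, which is impossible. So $I\ge1$ off the spectrum, and the inequality follows.

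Under (\ref{exc}) the values of $I$ at $1$, $e^{2\pi\sqrt{-1}/3}$ and $-1$ are $n-1$, $1$ and $2$. This requires $n-1$ eigenvalues on the upper half circle, so $c$ is elliptic.\hb

Let $p$ be a prime and $\K=\F_p$. The group $\Z_p\subset S^1$ fixes all $p$-th iterates. Regarding $B\Z_p$ as $ES^1/\Z_p$, we obtain a map
$$\psi:B\Z_p\times\Lm\to ES^1\times_{S^1}\Lm,\qquad \psi([x],\ga)=[x,\ga^p].$$
For even $k\ge0$ let $\epsilon_k\in H_k(B\Z_p)$ be the generator dual to $u^{k/2}$.

{\bf Lemma 2.5.} {\it Let $e$ and $e^p$ be good and non-degenerate, and put $k=i(e^p)-i(e)$. Suppose that $w\in H_{i(e)}(\Lm(e)\cup S^1e)$ has non-zero image in $C_{i(e)}(e)$. Then
$$\psi_*(\epsilon_k\times w)\in\oH_{i(e^p)}(\Lm(e^p)\cup S^1e^p)$$
has non-zero image in $\oC_{i(e^p)}(e^p)$.}

{\bf Proof.} Let $D$ and $D'$ be negative discs at $e$ and $e^p$. The $\Z_p$-invariant vector fields along $e^p$ are the iterates of vector fields along $e$, and iteration multiplies the index form by $p^2$. So we may assume that $\phi_p(D)$ is the fixed set of $\Z_p$ in $D'$. Its normal space is a $k$-dimensional representation $W$ of $\Z_p$ without non-zero fixed vectors.

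The Thom class of $D'$ pulls back under $\psi$ to the product of the Euler class of $W$ with the orientation class of $(D,\partial D)$. This Euler class is a non-zero multiple of $u^{k/2}$. Since the image of $w$ in $C_{i(e)}(e)$ is a non-zero multiple of $[D]$, the Thom class does not vanish on $\psi_*(\epsilon_k\times w)$.\hb

\section{The free loop space in low degrees}

In this section $(X,g)$ is a compact simply connected Riemannian manifold of dimension $n\ge3$. Let $d$ be the least integer with $\pi_d(X)\ne0$, so that $2\le d\le n$. Put
$$b_j=\dim\oH_j(\Lm,X;\Q).$$

The evaluation fibration has a section. Hence there is a natural spectral sequence
\begin{equation}\label{serre}
E^2_{s,t}=H_s(X)\otimes H_t(\Om X),\quad t\ge1,\qquad\mbox{converging to }H_{s+t}(\Lm,X).
\end{equation}
It gives $H_j(\Lm,X)=0$ for $j<d-1$, and
\begin{equation}\label{lowest}
H_{d-1}(\Lm)=H_{d-1}(\Lm,X)=H_{d-1}(\Om X)=\pi_d(X)\otimes\K.
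\end{equation}
On $\Om X$ the map $\phi_p$ is the $p$-th power. So it acts on (\ref{lowest}) as multiplication by $p$.

{\bf Proposition 3.1.} (\cite{Rad1}; see Proposition 2.3 of \cite{Wan}) {\it Suppose that $H^*(X;\Q)$ is generated by one class of degree $d$. Then $b_{d-1}=1$. Moreover $b_{d+1}=1$ if $d\ge4$, and $b_{d+1}=2$ if $d=2$ or $3$.}

{\bf Lemma 3.2.} {\it Suppose that $\pi_d(X)\otimes\Q\ne0$, and that $b_j=0$ for all $j\le n+1$ with $j\equiv d\pmod2$. Then $H^*(X;\Q)$ is generated by one class of degree $d$.}

{\bf Proof.} Let $(\wedge V,\delta)$ be the minimal model of $X$. By \cite{ViB}, $\oH^*(\Lm;\Q)$ is the cohomology of
$$\wedge V\otimes\wedge\bar V\otimes\Q[u],\qquad {\cal D}v=\delta v+u\bar v,\quad {\cal D}\bar v=-s(\delta v),\quad {\cal D}u=0.$$
Here $|\bar v|=|v|-1$, and $s$ is the derivation with $sv=\bar v$ and $s\bar v=0$. Restriction to the constant loops sets $\bar V=0$. Restriction to $\Om X$, whose cohomology is $\wedge\bar V$, sets $V=0$ and $u=0$.

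The differential preserves the number of barred factors minus the exponent of $u$. The summand on which this number is zero is $\wedge(V\oplus u\bar V)=\wedge(V\oplus{\cal D}V)$, which is acyclic in positive degrees. Hence $\oH^k(\Lm;\Q)\to H^k(X;\Q)$ is zero for $k>0$. By the exact sequence of $(\Lm,X)$, if $k>0$ and $H^k(X;\Q)\ne0$, then $b_{k+1}\ne0$. So all reduced rational cohomology of $X$ lies in degrees congruent to $d$ modulo $2$. If $d$ is odd, Poincar\'e duality now shows that $X$ is a rational homology sphere.

Let $d$ be even, and choose $0\ne x\in H^d(X;\Q)$. Suppose that $x$ does not generate the cohomology. Let $y$ be a class of least degree $k$ outside the subalgebra generated by $x$. Then $k$ is even. We also have $k\le n-d$: there is no cohomology in degrees strictly between $n-d$ and $n$, and the top class is a multiple of $x$ by duality.

In degrees below $k$, the minimal model has no generators other than $x$ and possibly one generator killing a power of $x$. The cohomology of the algebra they generate is spanned by the powers of $x$. Hence $x$ and $y$ can be taken to be closed generators in $V$. Then $\bar x\bar y$ is a cocycle which vanishes on the constant loops and is non-zero in $H^*(\Om X;\Q)$. So $b_{d+k-2}\ne0$. This is a contradiction, because $d+k-2$ is even and at most $n-2$.\hb

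For $x\in H^*(X)$ we also write $x$ for its pullback under evaluation, and we put $\bar x=\Delta^*x$. The restriction of $\bar x$ to $\Om X$ is the cohomology suspension of $x$.

{\bf Lemma 3.3.} {\it (i) If $d\ge3$, then $\Delta=0$ on $H_{d-1}(\Lm,X)$.

(ii) If $X\simeq S^3$, then $\Delta\ne0$ on $H_4(\Lm;\F_3)$.}

{\bf Proof.} By (\ref{lowest}), $H_{d-1}(\Lm,X)$ is spanned by classes induced by maps $S^d\to X$. For $d\ge3$, (\ref{serre}) gives $H_d(\Lm S^d,S^d)=0$. This proves (i).

For (ii), let $x$ generate $H^3(X;\F_3)$. Then $\Delta^*(x\bar x)=\bar x^2$. This class restricts to twice a generator of $H^4(\Om S^3;\F_3)$, so it is non-zero.\hb

Part (i) fails for $S^2$ modulo $2$, cf. \cite{Men}. The next lemma takes its place when $d=2$.

{\bf Lemma 3.4.} {\it Let $\K=\F_p$. Suppose that $\pi_2(X)\cong\Z$, that $\pi_3(X)$ is finite, and that
$$H_2(\Lm,X)=\Delta H_1(\Lm,X),\qquad \dim H_3(\Lm,X)\le\dim H_2(\Lm,X)+1.$$
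Then $H_2(\Lm,X)=0$. If $p$ is odd, then $\Delta\ne0$ on $H_3(\Lm)$.}

{\bf Proof.} Let $f:S^2\to X$ generate $\pi_2(X)$. We have $\Om X\simeq S^1\times\Om'$, where $\Om'$ is simply connected and $\pi_2(\Om')=\pi_3(X)$. Thus $A=H_2(\Om X)$ equals $\pi_3(X)\otimes\F_p$.

In (\ref{serre}), $H_2(\Lm,X)$ is the cokernel of $d^2:E^2_{2,1}\to E^2_{0,2}=A$. The map $f$ induces an isomorphism on $E^2_{2,1}$, and by hypothesis a surjection on this cokernel. Hence $H_2(\Om S^2)\to A$ is onto. It follows that $\dim A\le1$. It also follows that $H_3(X)=0$, because $H_2(X;\Z)$ is free and $H_3(X;\Z)$ is a quotient of $\pi_3(X)/f_*\pi_3(S^2)$.

Suppose that $A\ne0$. Since $\pi_3(X)$ is finite, the universal coefficient theorem gives $H_3(\Om')\ne0$. Therefore $E^2_{0,3}=A\oplus H_3(\Om')$ has dimension at least $2$. The differentials into it come from $E^2_{3,1}=0$ and from $E^2_{2,2}$. The latter group is the image of the corresponding group for $S^2$. For $S^2$ this differential is the commutator $[\xi,\xi^2]=0$ in $H_*(\Om S^2)=\F_p[\xi]$. So $E^2_{0,3}$ survives. No differential enters $E^2_{2,1}$, and we obtain
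$$\dim H_3(\Lm,X)-\dim H_2(\Lm,X)=\dim E^2_{0,3}+\dim E^2_{2,1}-\dim A\ge2.$$
This contradicts the hypothesis. Hence $A=0$ and $H_2(\Lm,X)=0$.

Now $E^2_{2,1}$ survives. A map $X\to\C P^\infty$ representing a generator $x$ of $H^2(X;\Z)$ is an isomorphism on this term. The group $H^3(\Lm\C P^\infty)$ is spanned by $x\bar x$, so $x\bar x\ne0$ in $H^3(\Lm)$. For odd $p$ we get $\Delta^*(x^2)=2x\bar x\ne0$.\hb

We now choose two constants that depend only on $(X,g)$. Define $\ell_g$ and $\Lm_g^t$ using $g$ in place of $F$. If $F\le g$, then $\Lm^t_g\subset\Lm^t$.

Let $Z$ be $\Lm$, or the space $\Om_{xy}$ of $H^1$-paths from $x$ to $y$, and put $Z^r=\{\ell_g\le r\}$. Since $X$ is compact and simply connected, $Z$ has the homotopy type of a complex with finite skeleta. Its regular sublevel sets have the homotopy type of finite complexes, cf. \cite{Mil}. Attaching finitely many cells to such a sublevel set gives the following.

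{\bf (T)} {\it For all $r$ and $N$, the inclusion of $Z^r$ factors as $Z^r\to T\to Z$, where $T\to Z$ is $N$-connected and has its image in some $Z^{r'}$.}

{\bf Lemma 3.5.} {\it There is $a=a(X,g)$ such that the following hold for every $F\le g$ and every $\K$.

(i) For $j\le n+1$, the maps $H_j(\Lm^a)\to H_j(\Lm)$ and $\oH_j(\Lm^a,X;\Q)\to\oH_j(\Lm,X;\Q)$ are onto.

(ii) Every class in $H_{d-1}(\Lm)$ is the image of a class $\beta\in H_{d-1}(\Lm^a)$ with the following property: if $\Delta\beta=0$ in $H_d(\Lm,X)$, then $\Delta\beta=0$ in $H_d(\Lm^a,X)$.

For the unit sphere one can take $a=2\pi$.}

{\bf Proof.} It suffices to treat $F=g$. By (T) and the finiteness of the $b_j$, statement (i) holds at some level $a_0$. Apply (T) with $r=a_0$ and $N=n+2$, and take $a=r'\ge a_0$. A class in $H_d(\Lm^{a_0}_g)$ that vanishes in $\Lm$ vanishes in $T$, and hence in $\Lm_g^a$. Choose $\beta$ at level $a_0$ and apply this to $\Delta\beta$ minus its component in $H_d(X)$. This gives (ii).

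On the unit sphere, closed geodesics longer than $2\pi$ have index at least $3(n-1)\ge n+3$. So $\Lm_g^{2\pi}\subset\Lm$ is an isomorphism in ordinary and equivariant homology in degrees $\le n+1$.\hb

{\bf Lemma 3.6.} {\it There is $B=B(X,g)$ such that the following holds for all $F\le g$, $t>0$ and $j\le n+1$. A class in $H_j(\Lm^t;\Q)$ which vanishes in $\Lm$ already vanishes in $\Lm^{t+B}$. For the unit sphere any $B>3\pi$ will do, and any $B>2\pi$ if $n\ge5$.}

{\bf Proof.} {\it Step 1.} The endpoint map from the space of $H^1$-paths to $X\times X$ is a fibre bundle. Indeed, for $(x',y')$ near $(x,y)$ choose diffeomorphisms $h_s$ of $X$ with $h_0(x')=x$ and $h_1(y')=y$. We may take them to depend smoothly on $(s,x',y')$ and to be the identity when $(x',y')=(x,y)$. Then $\alpha(s)\mapsto h_s(\alpha(s))$ identifies $\Om_{x'y'}$ with $\Om_{xy}$. On each sublevel set, this map and its inverse change $\ell_g$ arbitrarily little if $(x',y')$ is close enough to $(x,y)$.

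By (T) and compactness, for every $r$ there is therefore an $r'$ with the following property. For all $x,y$ and all $k\le n+2$, every map $(D^k,S^{k-1})\to(\Om_{xy},\Om_{xy}^r)$ deforms into $\Om^{r'}_{xy}$ relative to $S^{k-1}$.

On the unit sphere, a geodesic segment longer than $q\pi$ has index at least $q(n-1)$. So if $q(n-1)>n+2$, we can take for $r'$ any number greater than $\max(r,q\pi)$. This applies to $q=3$, and to $q=2$ when $n\ge5$.

{\it Step 2.} There is a constant $B_0$ with the following property. Let $(\alpha_z)$ be a family of paths parametrized by a finite polyhedron of dimension $\le n+2$, and suppose that the paths over a subpolyhedron are constant. Then there is a family $(\sigma_z)$ with the same endpoints, constant over the same subpolyhedron, and with $\ell_g(\sigma_z)\le B_0$.

To see this, triangulate so finely that over each simplex the identifications of Step 1 change $\ell_g$ by less than a fixed $\eta>0$ on the relevant sublevel sets. Deform the family skeleton by skeleton, keeping the endpoints fixed. If $\ell_g\le r$ on the $(k-1)$-skeleton, Step 1 gives $\ell_g\le(r+\eta)'+\eta$ on the $k$-skeleton. Each deformation extends to the whole polyhedron by the homotopy lifting property. After $n+3$ steps we have a bound independent of the family. On the unit sphere, taking $\eta$ small shows that any $B_0>q\pi$ works.

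{\it Step 3.} Represent the given class by a family $(\ga_z)$ in $\Lm^t$ over a polyhedron of dimension $j$. Apply Step 2 to the paths $\ga_z|_{[0,s]}$, $0\le s\le1$, rescaled to the unit interval. We obtain paths $\sigma_{z,s}$ from $\ga_z(0)$ to $\ga_z(s)$, which are constant for $s=0$.

Consider the loop that runs through $\sigma_{z,s}$ in time $B_0/(B_0+t)$, and then through $\ga_z|_{[s,1]}$ in time $t/(B_0+t)$. Since $F\le g$, it satisfies
$$\ell^2\le B_0(B_0+t)+t(B_0+t)=(B_0+t)^2.$$
For $s=0$ and $s=1$ it is $\ga_z$, respectively $\sigma_{z,1}$, with a pause inserted. Shrinking the pause does not increase $\ell$. So in $\Lm^{t+B_0}$ our class equals the image of a class in $H_j(\Lm_g^{B_0};\Q)$ which vanishes in $\Lm$.

By (T), all such classes vanish in $\Lm_g^B$ for some $B\ge B_0$. On the unit sphere $B=B_0$ works, by the index estimate in the proof of Lemma 3.5.\hb

\section{Proof of main theorems}

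Let $X$ be the universal cover of $M$, with the lifted metrics $F$ and $g$. Take $a$ and $B$ from Lemmas 3.5 and 3.6. We fix a level $b\ge a$ and assume for the moment that all closed geodesics of length $\le b$ are non-degenerate.

By (\ref{lowest}), Lemma 3.5 and Proposition 2.2, $X$ has a closed geodesic of length $\le a$ and index $\le d-1\le n-1$. By Proposition 2.3 the underlying prime closed geodesic $c$ satisfies the same bounds. So does the prime closed geodesic $c_1$ on $M$ that $c$ covers. For $J=n+1$ or $n+2$ we consider the assumption

{\bf (C$_J$) $c_1$ is the only prime closed geodesic on $M$ of length $\le b$ and index $\le J$.}

A prime closed geodesic on $X$ projects to an iterate of a prime one on $M$, and projection preserves length and index. So under (C$_J$), every closed geodesic on $X$ of length $\le b$ and index $\le J$ is an iterate of an image of $c$ under a deck transformation. Let $M_j(t)$ be the number of circles of good closed geodesics on $X$ with index $j$ and length $\le t$.

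{\bf Lemma 4.1.} {\it Assume (C$_J$), and let $\ell(c)\le t\le a$ and $t+B\le b$. Then $i(c)=d-1$, the algebra $H^*(X;\Q)$ is generated by one class of degree $d$, and
$$M_j(t)\le b_j\le M_j(a)\qquad\mbox{for }j\le J-1.$$
In particular every closed geodesic on $X$ of length $\le b$ and index $\le J$ is an iterate of $c$.}

{\bf Proof.} Take $\K=\Q$. Call $j$ {\it admissible} if $j\equiv i(c)\pmod2$. Every good closed geodesic of length $\le b$ and index $\le J$ has admissible index. By Propositions 2.1 and 2.2, for $j\le J-1$ we have $\dim\oH_j(\Lm^t,X)=M_j(t)$, and the map $\oH_j(\Lm^t,X)\to\oH_j(\Lm^b,X)$ is injective. Lemma 3.5 gives $b_j\le M_j(a)$ for $j\le n+1$. In particular $b_j=0$ if $j\le n+1$ is not admissible.

We claim that $\oH_j(\Lm^t,X)\to\oH_j(\Lm,X)$ is injective for $j\le J-1$. Otherwise let $z\ne0$ be an element of the kernel of least degree $j$. Then $j$ is admissible. By minimality $uz=0$, so $z=\pi w$ for some $w\in H_j(\Lm^t,X)$. Since $b_{j-1}=0$, the sequence (\ref{gysin}) shows that $\pi$ is injective on $H_j(\Lm,X)$. So $w$ vanishes in $H_j(\Lm,X)$, and by Lemma 3.6 it vanishes in $H_j(\Lm^b,X)$. Then $z$ vanishes in $\oH_j(\Lm^b,X)$, a contradiction. This proves the claim, and hence $M_j(t)\le b_j$.

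As $c$ is good, $b_{i(c)}\ne0$. Since $i(c)\le d-1$, it follows from (\ref{lowest}) that $i(c)=d-1$ and $\pi_d(X)\otimes\Q\ne0$. Lemma 3.2 now applies, and Proposition 3.1 gives $b_{d-1}=1$. So all images of $c$ under deck transformations lie on the circle $S^1c$.\hb

We next study the following situation.

{\bf (H)} {\it $\pi_d(X)\otimes\Q\ne0$ and $i(c)=d-1$. Every closed geodesic on $X$ of length $\le a$ and index $\le d+1$ is an iterate of $c$, and only $c$ itself has index $d-1$.}

Put
$$S=\{m\ge2\mid \ell(c^m)\le a,\ i(c^m)=d+1\}.$$
If $m\in S$ and $k>1$ divides $m$, then $i(c^k)$ is $d$ or $d+1$. The value $d$ would make $k$ even and all even iterates bad, whereas $c^m$ is good. So $k\in S$. In particular, a non-empty $S$ contains a prime.

Let $p\in S$ be a prime and $\K=\F_p$. If $p=2$, all iterates of $c$ are good. So for every such $p$, closed geodesics of index $d$ and length $\le a$ contribute nothing to homology. Since $H_{d-2}(\Lm(c),X)=0$, there is a class
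$$\beta_0\in H_{d-1}(\Lm(c)\cup S^1c)$$
with non-zero image in $C_{d-1}(c)$. By Proposition 2.2 it spans $H_{d-1}(Y)$ for $Y=\Lm^a$ and for $Y=\Lm(c^p)\cup S^1c^p$. By Lemma 3.5 it also spans $H_{d-1}(\Lm)$, which is non-zero. Therefore
\begin{equation}\label{iso}
H_{d-1}(Y)\cong H_{d-1}(\Lm)=\F_p\qquad\mbox{for both choices of }Y.
\end{equation}

{\bf Proposition 4.2.} {\it Assume (H). Let $p\in S$ be a prime such that $\Delta=0$ on $H_{d-1}(\Lm,X;\F_p)$. Then $|S|\ge2$ and $S\ne\{2,4\}$. If $|S|=2$, then $\Delta=0$ on $H_{d+1}(\Lm;\F_p)$.}

{\bf Proof.} Put $Y=\Lm(c^p)\cup S^1c^p$, and for $k=0,2,4$ let
$$z_k=\psi_*(\epsilon_k\times\beta_0)\in\oH_{d-1+k}(Y).$$
Then $uz_4=z_2$ and $uz_2=z_0=\pi(\phi_{p*}\beta_0)$. The map $\phi_p$ acts on $H_{d-1}(\Lm)$ as multiplication by $p$, so $z_0=0$ by (\ref{iso}). The Gysin sequence gives $w\in H_{d+1}(Y)$ with
\begin{equation}\label{w}
\pi w=z_2,\qquad \Delta w=\tau z_2=\tau uz_4=0.
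\end{equation}
By Lemma 2.5, $z_2$ has non-zero image in $\oC_{d+1}(c^p)$. Hence $w$ has non-zero image in $C_{d+1}(c^p)$.

Let $U=\oH_{d+1}(\Lm^a,X)$. Since $c$ is prime, $\oC_*(c)$ is concentrated in degree $d-1$. So $\oH_d(\Lm^a,X)=0$, and the only contributions to $U$ come from the $c^m$ with $m\in S$, each of dimension one. By (\ref{span}),
\begin{equation}\label{codim}
\dim(U/\F_pz_2)\le|S|-1.
\end{equation}

On the other hand, our hypothesis, (\ref{iso}) and Lemma 3.5 (ii) give $\tau\pi\beta_0=\Delta\beta_0=0$ in $H_d(\Lm^a,X)$. So the non-zero class $\pi\beta_0\in\oH_{d-1}(\Lm^a,X)$ lies in $uU$. Thus $u\ne0$ on $U$, while $uz_2=0$. By (\ref{codim}), $|S|\ge2$.

Suppose that $S=\{2,4\}$, so that $p=2$. Apply Lemma 2.5 to $w$, with $e=c^2$ and $k=0$. It shows that $\pi(\phi_{2*}w)$ has non-zero image in $\oC_{d+1}(c^4)$. By (\ref{span}), this class and $z_2$ span $U$. Both are killed by $u$, which is a contradiction.

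Finally let $|S|=2$. By (\ref{codim}), the kernel of $u$ on $U$ is spanned by $z_2$. Since $\oH_d(\Lm^a,X)=0$, the map $\pi$ embeds $H_{d+1}(\Lm^a,X)$ in this kernel. So $H_{d+1}(\Lm^a)$ is spanned by $w$ and $H_{d+1}(X)$. The operator $\Delta$ kills $w$ by (\ref{w}), and it kills classes of constant loops. By Lemma 3.5 (i), it vanishes on $H_{d+1}(\Lm)$.\hb

{\bf Proof of Theorem 1.2.} We first let $b=a+B$, keep the assumption that all closed geodesics of length $\le b$ are non-degenerate, and prove the conclusion with the length bound $b$.

Suppose that (C$_{n+1}$) holds. Lemma 4.1 with $t=a$ shows that (H) holds, that $H^*(X;\Q)$ has one generator, and that $\pi_d(X)$ has rank one. By Lemma 3.5 and Proposition 3.1,
$$|S|=M_{d+1}(a)\ge b_{d+1}\ge1.$$
By Lemma 4.1, $|S|=b_{d+1}$ if $d<n$. If $d<n$, then $d$ is also even, because the generator has non-zero square. There are thus three cases.

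{\bf Case 1.} {\it $4\le d<n$.}

Here $|S|=1$. This contradicts Lemma 3.3 (i) and Proposition 4.2.

{\bf Case 2.} {\it $d=2$.}

Here $|S|=2$. Since $S$ contains the divisors $>1$ of its elements, either $S$ contains an odd prime $p$, or $S=\{2,4\}$. In the second case put $p=2$. We take $\K=\F_p$ and check the hypotheses of Lemma 3.4.

By (H) and Lemma 3.5, $\pi_2(X)\otimes\K'$ has dimension at most one for every prime field $\K'$. So $\pi_2(X)\cong\Z$. As $H^*(X;\Q)=\Q[x]/(x^{h+1})$ with $h\ge2$, the group $\pi_3(X)$ is finite.

The ordinary Morse numbers of $(\Lm^a,X)$ in degrees $0,1,2,3$ are $0,1,1,2$, and $H_1(\Lm^a,X)=\F_p$. The Morse inequalities give
$$\dim H_3(\Lm^a,X)\le\dim H_2(\Lm^a,X)+1.$$
By Proposition 2.1 (iii) and (\ref{span}), $H_2(\Lm^a,X)$ is spanned by $\Delta\beta_0$. So Lemma 3.5 shows that $H_j(\Lm^a,X)\to H_j(\Lm,X)$ is bijective for $j=2$ and onto for $j=3$.

Lemma 3.4 therefore applies. It gives $H_2(\Lm,X)=0$, so Proposition 4.2 applies as well. It follows that $S\ne\{2,4\}$, hence that $p$ is odd, and that $\Delta=0$ on $H_3(\Lm)$. This contradicts the last assertion of Lemma 3.4.

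{\bf Case 3.} {\it $d=n$.}

Now $X$ is a homotopy sphere. Since $S$ is not empty, $\ell(c^2)\le a$, and (H) gives $i(c^2)>n-1$. By Lemma 2.4, $S\subset\{2,3\}$. By Lemma 3.3 (i) and Proposition 4.2, $S=\{2,3\}$. So (\ref{exc}) holds and $c$ is elliptic.

If $n=3$, Proposition 4.2 with $p=3$ contradicts Lemma 3.3 (ii). Hence $n\ge4$, and we are in the exceptional situation of the theorem. If (C$_{n+2}$) also held, Lemma 4.1 would give $|S|=b_{n+1}=1$, which is false. So there is a second prime closed geodesic of length $\le b$ and index $n+2$.

It remains to weaken the non-degeneracy assumption. Let $L\ge a$ be a number such that Lemma 3.6 holds with $B=L-a+\ep$ for every $\ep>0$. Let $F$ satisfy the hypothesis of the theorem with this $L$. Denote by ${\cal G}$ the set of circles of closed geodesics on $M$ of length $\le L$ and index $\le n+2$.

Closed geodesics of bounded length form a compact set, the index is lower semicontinuous, and non-degenerate circles are isolated. Hence ${\cal G}$ is finite. For the same reasons, if $\ep$ is small, no closed geodesic of index $\le n+2$ has length in $(L,L+2\ep]$.

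By the bumpy metric theorem for Finsler metrics \cite{RaT}, there are smooth metrics $F'$, arbitrarily $C^4$-close to $F$, whose closed geodesics of length $\le L+2\ep$ are non-degenerate. After multiplying by a constant close to $1$, we have $F'\le g$, and non-degeneracy holds up to length $L+\ep$.

Let $F'$ be sufficiently close to $F$. By compactness and semicontinuity of the index, the closed geodesics of $F'$ of length $\le L+\ep$ and index $\le n+2$ are exactly the unique continuations of the elements of ${\cal G}$. This bijection preserves indices, and by uniqueness it commutes with iteration. So it preserves primality. The result already proved for $F'$, with $b=L+\ep$, now gives the theorem for $F$. In the exceptional situation $\ell(c^3)\le a$ for $F'$, so the equalities (\ref{exc}) pass to $F$. Ellipticity then follows from Lemma 2.4.\hb

{\bf Proof of Theorem 1.3.} For the unit sphere we have $a=2\pi$. Lemma 3.6 holds for all $B>3\pi$, and for all $B>2\pi$ if $n\ge5$. This gives (i).

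For (ii), let $b=2\pi(1+3/n)+\ep$. By compactness and non-degeneracy, we may choose $\ep>0$ so small that no closed geodesic has length in $(b-\ep,b]$. Put $B=2\pi+\ep$. Suppose that $c_1$ is the only prime closed geodesic on $M$ of length $\le b$.

The round energy is perfect in rational equivariant homology relative to the constant loops, cf. \cite{Hin}, \cite{Zil1}. Its first critical manifold has index $n-1$. The quotient of this manifold by $S^1$ is the Grassmannian of oriented $2$-planes in $\R^{n+1}$, which has non-zero homology in all even degrees from $0$ to $2n-2$. Since $\Lm_g^{2\pi}\subset\Lm^{2\pi}$, the map
$$\oH_j(\Lm^{2\pi},X;\Q)\to\oH_j(\Lm,X;\Q)$$
is non-zero for the $n$ values $j=n-1,n+1,\dots,3(n-1)$. So the iterates of $c$ of length $\le2\pi$ have at least $n$ different indices. Hence $\ell(c)\le2\pi/n$.

We may therefore apply Lemma 4.1 with $J=n+2$ and $t=3\ell(c)$. It gives $i(c)=n-1$, $M_{n-1}(t)\le1$ and $M_{n+1}(t)\le1$. In particular $i(c^2)>n-1$. By Lemma 2.4, (H) holds and $S\subset\{2,3\}$. Since $b_{n+1}\ne0$, the set $S$ is not empty. Lemma 3.3 (i) and Proposition 4.2 give $S=\{2,3\}$. Then $M_{n+1}(t)\ge2$, a contradiction.\hb

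\begin{thebibliography}{99}

\bibitem{AGKM} M. Abreu, J. Gutt, J. Kang and L. Macarini, Two closed orbits for non-degenerate Reeb flows. arXiv:1903.06523.

\bibitem{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem{Bot} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem{DLiW} H. Duan, H. Liu and W. Wang, The second closed geodesic on Finsler manifolds with $\Z_2$ fundamental group. arXiv:2610.25253.

\bibitem{DuL1} H. Duan and Y. Long, Multiple closed geodesics on bumpy Finsler $n$-spheres. {\it J. Differential Equations} 233 (2007), 221--240.

\bibitem{DuL3} H. Duan and Y. Long, The index quasi-periodicity and multiplicity of closed geodesics. arXiv:1008.1458.

\bibitem{DLW} H. Duan, Y. Long and W. Wang, Two closed geodesics on compact simply connected bumpy Finsler manifolds. {\it J. Differential Geom.} 104 (2016), 275--289.

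\bibitem{Fet} A. I. Fet, A periodic problem in the calculus of variations. {\it Soviet Math. Dokl.} 6 (1965), 85--88.

\bibitem{Hin} N. Hingston, Equivariant Morse theory and closed geodesics. {\it J. Differential Geom.} 19 (1984), 85--116.

\bibitem{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems. {\it Math. USSR-Izv.} 7 (1973), 535--571.

\bibitem{Lon} Y. Long, {\it Index Theory for Symplectic Paths with Applications}. Progress in Math. 207, Birkh\"auser, 2002.

\bibitem{Men} L. Menichi, String topology for spheres. {\it Comment. Math. Helv.} 84 (2009), 135--157.

\bibitem{Mil} J. Milnor, {\it Morse Theory}. Ann. of Math. Studies 51, Princeton Univ. Press, 1963.

\bibitem{NaR} A. Nabutovsky and R. Rotman, Length of geodesics and quantitative Morse theory on loop spaces. {\it Geom. Funct. Anal.} 23 (2013), 367--414.

\bibitem{Rad1} H.-B. Rademacher, On the average indices of closed geodesics. {\it J. Differential Geom.} 29 (1989), 65--83.

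\bibitem{Rad2} H.-B. Rademacher, {\it Morse-Theorie und geschlossene Geod\"atische}. Bonner Math. Schriften 229, 1992.

\bibitem{Rad3} H.-B. Rademacher, The second closed geodesic on Finsler spheres of dimension $n>2$. {\it Trans. Amer. Math. Soc.} 362 (2010), 1413--1421.

\bibitem{Rad4} H.-B. Rademacher, Two short closed geodesics on a sphere of odd dimension. {\it Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{RaT} H.-B. Rademacher and I. A. Taimanov, The second closed geodesic, the fundamental group, and generic Finsler metrics. arXiv:2011.01909.

\bibitem{ViB} M. Vigu\'e-Poirrier and D. Burghelea, A model for cyclic homology and algebraic K-theory of 1-connected topological spaces. {\it J. Differential Geom.} 22 (1985), 243--253.

\bibitem{Wan} W. Wang, Two closed geodesics on compact bumpy Finsler manifolds. arXiv:1804.08452.

\bibitem{Zil1} W. Ziller, The free loop space of globally symmetric spaces. {\it Invent. Math.} 41 (1977), 1--22.

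\bibitem{Zil2} W. Ziller, Geometry of the Katok examples. {\it Ergodic Theory Dynam. Systems} 3 (1983), 135--157.

\end{thebibliography}

\end{document}
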